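# Sharp Communication Bounds for Approximating Matrix Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice and Bob hold matrices $A,B$ over a field with $q$ elements and must distinguish $\operatorname{rk}(A+B)=r$ from $\operatorname{rk}(A+B)=R$, where $r<R$. Sherstov and Storozhenko proved that this takes $\Omega(r^2\log q)$ communication, even for quantum protocols with bias $\frac12q^{-r/3}$. We determine the complexity, including its leading constant, for every bias $\gamma\le 1/2$. With $\rho=\max\{0,r-\log_q(1/\gamma)\}$, it is $(\rho^2+O(\rho+1))\log q$ bits for randomized protocols and $(\frac12\rho^2+O(\rho+1))\log q$ qubits for quantum protocols with entanglement.

We also prove that $\Omega(r^2\log q)$ communication remains necessary when the input is split by rows among any number of players, each holding at most $r/2$ rows.

As an application, we show that a $k$-pass streaming algorithm needs $\Omega(\frac1k n^2\log q)$ space to approximate the rank of an $n\times n$ matrix, given in row-major order, within *any* constant factor. This bound was previously known for factors below $\sqrt2$.

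## 1. Introduction

The communication complexity of matrix rank over a finite field has been studied since Chu and Schnitger [CS95] settled it for deterministic protocols. Sun and Wang [SW12] obtained an $\Omega(n^2\log p)$ randomized and quantum lower bound for testing the singularity of $A+B$ over $\mathbb F_p$. Li, Sun, Wang, and Woodruff [LSWW14] extended it to the promise of rank $n-1$ versus $n$. Sherstov and Storozhenko [SS24] then handled an arbitrary pair of ranks, and thus the approximation of rank. To our knowledge, their bounds are the strongest available over finite fields. Recent work of Wang [Wan26] treats the separate question of singularity over $\mathbb Q$.

We strengthen the main theorem of [SS24] in two ways. We make it asymptotically exact, and we extend it to players who each see only a few rows. The second extension leads to new streaming lower bounds.

### 1.1. Matrix rank problem

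Throughout, $\mathbb F$ is a finite field with $q$ elements. For $\min\{n,m\}\ge R>r\ge0$ and $A,B\in\mathbb F^{n\times m}$, let

$$
\mathrm{RANK}^{\mathbb F,n,m}_{r,R}(A,B)=\begin{cases}-1&\text{if }\operatorname{rk}(A+B)=r,\\ 1&\text{if }\operatorname{rk}(A+B)=R,\\ *&\text{otherwise.}\end{cases}
$$

The total problem $\mathrm{RANK}^{\mathbb F,n,m}_{r}$ asks whether $\operatorname{rk}(A+B)\le r$. We write $R_\epsilon$ for public-coin randomized complexity with error $\epsilon$, and $Q^*_\epsilon$ for quantum complexity with prior entanglement. Error $(1-\gamma)/2$ is called *bias* $\gamma$.

The main result of [SS24, Theorem 1.1] is a quantum lower bound of $c(1+r^2\log q)$ at bias $\frac12q^{-r/3}$, for a small constant $c>0$. The same paper gives a two-bit protocol with bias $\Theta(q^{-r})$. Our first two theorems determine the whole trade-off between bias and cost.

**Theorem 1.1** (Lower bound for rank problem). *Let $\min\{n,m\}\ge R>r\ge0$ and $0<\gamma\le1$. If $\kappa=r-\log_q(96/\gamma)$ is nonnegative, then*

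$$
R_{(1-\gamma)/2}(\mathrm{RANK}^{\mathbb F,n,m}_{r,R})\ge\kappa(\kappa+1)\log q,\qquad
Q^*_{(1-\gamma)/2}(\mathrm{RANK}^{\mathbb F,n,m}_{r,R})\ge\tfrac12\kappa(\kappa+1)\log q .
$$

This contains the theorem of [SS24]. At $\gamma=\frac12q^{-r/3}$ we have $\kappa\ge r/3$ whenever $r\log q\ge24$, and otherwise the trivial lower bound of $1$ suffices.

**Theorem 1.2** (Upper bound for rank problem). *Let $\min\{n,m\}>r\ge0$ and $0<\gamma\le1/2$. Put $\rho=\max\{0,r-\log_q(1/\gamma)\}$. Then*

$$
R_{(1-\gamma)/2}(\mathrm{RANK}^{\mathbb F,n,m}_{r})\le(\rho+10)^2\log q+2,\qquad
Q^*_{(1-\gamma)/2}(\mathrm{RANK}^{\mathbb F,n,m}_{r})\le\tfrac12(\rho+10)^2\log q+2 .
$$

Since $\log_q96<7$, both the promise problem and the total problem satisfy

$$
R_{(1-\gamma)/2}=(\rho^2+O(\rho+1))\log q,\qquad Q^*_{(1-\gamma)/2}=(\tfrac12\rho^2+O(\rho+1))\log q,
$$

with absolute implied constants. At error $1/3$, the two complexities are therefore $(1+o(1))r^2\log q$ and $(\frac12+o(1))r^2\log q$ as $r\to\infty$. Widening the gap between $r$ and $R$ saves only lower-order terms, and quantum communication saves asymptotically a factor of exactly two. At the bias considered in [SS24], the correct quantum constant is $2/9$, whereas the proof there gives $1/96$. We do not determine the second-order term.

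### 1.2. Multiparty lower bounds

Now let the rows of a matrix $M\in\mathbb F^{N\times n}$ be divided among several players, who communicate on a blackboard and may share entanglement. This is a restriction of the problem in which $M$ is the sum of the players' matrices. The multiparty bounds of [LSWW14, SS24] for the sum do not apply to it, because their hard instances give each player an entire random matrix.

**Theorem 1.3** (Rank with partitioned rows). *There is an absolute constant $K_0$ with the following property. Let $\min\{N,n\}\ge R>r\ge0$ and $0<\gamma\le1$. Partition the rows of $M\in\mathbb F^{N\times n}$ among any number of players, at most $b$ rows to each. If*

$$K=r-b-\log_q(1/\gamma)\ge K_0,$$

*then every entanglement-assisted blackboard protocol that distinguishes $\operatorname{rk}M=r$ from $\operatorname{rk}M=R$ with bias $\gamma$ has cost at least $\frac15K^2\log q$.*

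For $b\le r/2$ and constant error, the bound is $\Omega(r^2\log q)$. This is optimal when $R=N$, since the owners of the first $r+1$ rows can announce random projections of those rows to $\mathbb F^{r+3}$. Some restriction on $b$ is needed: if $R=N$ and one player holds more than $r$ rows, that player knows the answer.

### 1.3. Streaming complexity

For a matrix of order $n$ streamed in row-major order, [SS24, Theorem 1.3] shows that distinguishing rank $r$ from rank $R$ with $k$ passes and space $s$ requires $sk=\Omega((r-\lceil n/2\rceil)^2\log q)$, provided that $r\ge n/2$. This covers approximation factors below $\sqrt2$. For larger constant factors, the best bound we know of is due to Chen et al. [CKP+21]. It rules out space $n^{2-\epsilon}$ for $o(\sqrt{\log n})$ passes over large fields. We remove the restriction $r\ge n/2$.

**Theorem 1.4.** *There are absolute constants $c_0,c_1>0$ with the following property. Let $n\ge R>r\ge c_0\log^2(2R)$, and put $L=\lceil\log(4R/r)\rceil$. Suppose that a randomized or quantum streaming algorithm with $k$ passes and space $s$ distinguishes $n\times n$ matrices of rank $r$ from those of rank $R$ with bias at least $q^{-r/(80L)}$. Then*

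$$sk\ge c_1\,\frac{r^2\log q}{L^2}.$$

An algorithm *approximates the rank within a factor of $\alpha$* if its output lies in $[\alpha^{-1}\operatorname{rk}M,\ \alpha\operatorname{rk}M]$ with probability at least $2/3$.

**Corollary 1.5.** *Let $\alpha\ge1$, and suppose that $n/\alpha^2\ge c\log^2(2n)$ for a large enough absolute constant $c$. Every $k$-pass algorithm that approximates the rank of an $n\times n$ matrix within a factor of $\alpha$ uses space*

$$\Omega\!\left(\frac{n^2\log q}{k\,\alpha^4\log^2(2\alpha)}\right).$$

*Proof.* Apply Theorem 1.4 with $R=n$ and $r=\lceil n/\alpha^2\rceil-1$. The two cases are told apart by comparing the output with $n/\alpha$. ∎

Given free random bits, the sketch of Clarkson and Woodruff [CW09] computes $\min\{\operatorname{rk}M,\lceil n/\alpha^2\rceil\}$ in one pass with space $O(n^2\alpha^{-4}\log q)$. This value yields an $\alpha$-approximation. For a constant number of passes, Corollary 1.5 is thus tight up to the factor $\log^2(2\alpha)$, which we have not been able to remove.

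### 1.4. Previous approaches

The lower bounds of [SW12, LSWW14, SS24] each construct one dual witness for the approximate trace norm. The witness of Sun and Wang is the Fourier transform of the nonsingularity function. Its weight is concentrated on the top few ranks, so it cannot separate distant ranks.

Sherstov and Storozhenko observed that the relevant spectra are polynomials in $q^{-d}$, where $d$ is the rank. They used the Cauchy binomial theorem to design a witness concentrated on ranks $r$ and $R$. Retuning the parameters in [SS24, Section 3.5] gives a quantum lower bound of roughly $\frac1{16}\rho^2\log q-\frac12\log(1/\gamma)$. This misses the leading constant, and it is vacuous once $\rho$ falls below about $\sqrt{8r}$.

The streaming bound of [SS24] divides the rows between two players. Such a reduction cannot handle $R>2r$. If the matrix has rank $R$, one player's rows have rank at least $R/2>r$, and that player can simply say so. A related problem is to detect that a stream of random vectors lies in a hidden subspace. Garg, Kothari, and Raz [GKR20] solved it for one pass over $\mathbb F_2$, and Lyu, Tal, Wu, and Yang [LTWY23] treated parity learning for up to $o(\log\log n)$ passes. Those results allow far longer streams than ours, but few passes.

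### 1.5. Our approach

Let $h(d)$ be the expected output of a protocol on a random input of rank $d$. Following [SS24], we regard $h$ as a polynomial in $q^{-d}$. We expand it in the Newton basis for the nodes $1,q^{-1},q^{-2},\dots$. The $j$-th coefficient turns out to be the Sun–Wang witness of order $j$, applied to a restriction of the protocol. It is $O(1)$ because $h$ is bounded, and it decays like $q^{-j^2/2}$ once $j$ is large relative to the protocol's cost. Choosing the better estimate for each $j$ gives Theorem 1.1.

For partitioned rows we use the same expansion with a different decay estimate. We remove the players one at a time and apply Parseval's identity to each. This is in the spirit of Fourier arguments for read-once branching programs, such as [FK18].

For streaming, we repeatedly halve the stream, passing to a slightly smaller random subspace in each half. Every halving is paid for by a two-player lower bound. The recursion resembles the hybrid arguments of [GGM86, INW94].

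## 2. Preliminaries

### 2.1. General notation

Logarithms are binary unless a base is shown. The row space of $Z$ is $\operatorname{row}(Z)$. We write $\|\cdot\|$, $\|\cdot\|_\Sigma$, and $\|\cdot\|_{\mathrm F}$ for the operator, trace, and Frobenius norms. A *contraction* is an operator of norm at most $1$. Hilbert spaces are finite-dimensional.

### 2.2. Gaussian binomial coefficients

The number of $d$-dimensional subspaces of $\mathbb F^j$ is $\binom jd_q$. We use the following standard facts; see [SS24, Section 2.5]:

$$
\prod_{i\ge1}(1-q^{-i})\ge\frac14,\qquad \binom jd_q\le4q^{d(j-d)},\tag{2.1}
$$

$$
\sum_{d=0}^jq^{\binom d2}\binom jd_qx^d=\prod_{i=0}^{j-1}(1+q^ix).\tag{2.2}
$$

For integers $j,d\ge0$, define

$$\phi_j(d)=\prod_{i=0}^{j-1}(1-q^{i-d}).$$

This is the probability that $j$ independent uniform vectors in $\mathbb F^d$ are linearly independent. It is nondecreasing in $d$ and vanishes for $d<j$. By (2.1) and a union bound,

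$$
\phi_j(d)\ge\tfrac14\quad(d\ge j),\qquad\qquad 1-\phi_j(d)\le2q^{j-1-d}.\tag{2.3}
$$

### 2.3. Fourier transform

Fix a nontrivial additive character $\chi$ of $\mathbb F$, and let $\chi_Z(X)=\chi(\sum_{u,v}Z_{uv}X_{uv})$. For a function $F$ on $\mathbb F^{N\times n}$ with scalar, vector, or operator values, put $\widehat F(Z)=\mathbf E_X\,F(X)\overline{\chi_Z(X)}$. If the values lie in a Hilbert space, then $\sum_Z\|\widehat F(Z)\|^2=\mathbf E_X\|F(X)\|^2$.

For $B\in\mathbb F^{j\times n}$, define $F_B$ on $\mathbb F^{N\times j}$ by $F_B(X)=F(XB)$. Since $\chi_Z(XB)=\chi_{ZB^{\mathsf T}}(X)$,

$$
\widehat{F_B}(Y)=\sum_{Z:\ ZB^{\mathsf T}=Y}\widehat F(Z).\tag{2.4}
$$

### 2.4. Communication complexity

A protocol outputs $\pm1$ and obeys its cost bound on every input, whether or not the promise holds. The output of a classical protocol is determined by the transcript and the public coins. The next lemma is essentially due to Linial and Shraibman [LS09]. We include a proof because the exact exponents matter here.

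**Lemma 2.1.** *Let $P=[P(x,y)]_{x\in\mathcal X,y\in\mathcal Y}$ be the matrix of expected outputs of a two-party protocol of cost $C$. Then $\|P\|_\Sigma\le\Lambda\sqrt{|\mathcal X||\mathcal Y|}$, where $\Lambda=2^{C/2}$ for a randomized protocol and $\Lambda=2^C$ for a quantum protocol with entanglement.*

*Proof.* For a deterministic protocol, $P$ is a sign matrix of rank at most $2^C$, so $\|P\|_\Sigma\le2^{C/2}\|P\|_{\mathrm F}$. The randomized case follows by convexity.

In the quantum case, include all ancillas in the initial state $\psi$, so that local operations are unitary. Transmitting a qubit is the map $\sum_{z\in\{0,1\}}S_z\otimes S'_z$, where $S_z=I\otimes\langle z|$ acts on the sender and $S'_z=I\otimes|z\rangle$ acts on the receiver. These operators satisfy

$$\sum_zS_z^*S_z=I,\qquad\sum_zS_zS_z^*=2I,\qquad\sum_zS_z'^*S'_z=2I,\qquad\sum_zS'_zS_z'^*=I.$$

Suppose that Alice sends $a$ qubits and Bob sends $C-a$. By induction on the number of transmissions, the final state is $\sum_{v\in\{0,1\}^C}(A_v\otimes B_v)\psi$, where $A_v$ depends only on $x$, $B_v$ depends only on $y$, and

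$$\sum_vA_vA_v^*=2^aI,\qquad\sum_vA_v^*A_v=2^{C-a}I,\qquad\sum_vB_vB_v^*=2^{C-a}I,\qquad\sum_vB_v^*B_v=2^aI.$$

Say Bob obtains the output by measuring an observable $O$ with $\|O\|\le1$. Then

$$P(x,y)=\sum_{v,w}\big\langle(A_v^*A_w\otimes I)\psi,\ (I\otimes B_w^*OB_v)\psi\big\rangle .$$

By the identities above, each of the two families of vectors has total squared norm at most $2^C$. Hence $P=UV$ with $\|U\|_{\mathrm F}^2\le2^C|\mathcal X|$ and $\|V\|^2_{\mathrm F}\le2^C|\mathcal Y|$. It remains to use $\|UV\|_\Sigma\le\|U\|_{\mathrm F}\|V\|_{\mathrm F}$. ∎

In an *entanglement-assisted blackboard protocol*, $t$ players share public coins and a state $\psi$. The coins and the blackboard determine who speaks next. The speaker measures their own register, in a way that may depend on their input, and writes one bit. The last bit is the output, and the cost is the maximum number of bits written. By teleportation, this model simulates quantum messages at two bits per qubit.

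For fixed coins and inputs $M_1,\dots,M_t$, a transcript $\tau$ has probability

$$
\big\langle\psi,\ E_{t,\tau}(M_t)\cdots E_{1,\tau}(M_1)\,\psi\big\rangle.\tag{2.5}
$$

Here $E_{i,\tau}=G^*G$, where $G$ is the product of player $i$'s measurement operators along $\tau$. Each $E_{i,\tau}(M_i)$ is a contraction, and it is the identity if player $i$ is silent in $\tau$.

## 3. The matrix rank problem

Sections 3.1 and 3.2 develop the interpolation tools used in all of our lower bounds. Sections 3.3 and 3.4 prove Theorems 1.1 and 1.2.

### 3.1. Newton interpolation

For a function $h$ on $\{0,\dots,n\}$ and $0\le j\le n$, define

$$\Delta_jh=\sum_{d=0}^j(-1)^dq^{\binom d2-\binom j2}\binom jd_qh(d).$$

**Lemma 3.1.** *Let $h\colon\{0,\dots,n\}\to\mathbb R$.*

1. *In $\Delta_jh$, the coefficient of $h(d)$ has absolute value at most $4q^{-\binom{j-d}2}$. The absolute values of all the coefficients sum to at most $6$.*
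2. *For $0\le i,j\le n$, we have $\Delta_j\phi_i=0$ if $i\ne j$, and $\Delta_j\phi_j=(-1)^j\phi_j(j)$.*
3. *For $0\le r<R\le n$,*
$$|h(R)-h(r)|\le4\sum_{j=1}^n|\Delta_jh|\,\min\{1,\,2q^{j-1-r}\}.$$

*Proof.* (1) The first claim follows from (2.1) and $\binom j2=\binom d2+\binom{j-d}2+d(j-d)$. By (2.2) with $x=1$, the sum in the second claim is $\prod_{i<j}(1+q^{-i})\le2\exp(1)<6$.

(2) By (2.2) with $x=-q^{-u}$, the functional $\Delta_j$ annihilates $d\mapsto q^{-ud}$ for $u=0,\dots,j-1$. Since $\phi_i$ is a polynomial of degree $i$ in $q^{-d}$, this handles $i<j$. For $i\ge j$, use the fact that $\phi_i(d)=0$ for $d<i$.

(3) The matrix $[\phi_j(d)]$ is triangular with nonzero diagonal, so $\phi_0,\dots,\phi_n$ form a basis. By (2),

$$h=\sum_{j=0}^n\frac{(-1)^j\Delta_jh}{\phi_j(j)}\,\phi_j .$$

Now $\phi_0$ is constant, and $0\le\phi_j(R)-\phi_j(r)\le1-\phi_j(r)$. Apply (2.3). ∎

### 3.2. Rank profiles and Fourier coefficients

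Let $F$ be a function on $\mathbb F^{N\times n}$. We associate two univariate functions with it.

- For $d\le\min\{N,n\}$, let $h_F(d)$ be the average of $F$ over the matrices of rank $d$.
- For $d\le n$, let $g_F(d)$ be the expectation of $F(M)$, where $V\subseteq\mathbb F^n$ is a uniformly random $d$-dimensional subspace and the rows of $M$ are independent and uniform in $V$.

For a function $F$ on $\mathbb F^{N\times j}$, we also define

$$T(F)=\sum_{Z:\ \operatorname{rk}Z=j}\widehat F(Z).$$

The next lemma is a rectangular version of Sun and Wang's formula for the spectrum of nonsingularity; compare [SS24, Lemma 3.5].

**Lemma 3.2.**

1. *If $F$ is a scalar- or operator-valued function on $\mathbb F^{N\times j}$, then $T(F)=q^{\binom j2}\Delta_jg_F$.*
2. *If $F\colon\mathbb F^{N\times n}\to\mathbb R$ and $j\le\min\{N,n\}$, then $\Delta_jg_F=\phi_j(N)\,\Delta_jh_F$.*

*Proof.* (1) By linearity, assume that $F=\chi_Z$. The average of $\chi_Z$ over matrices with rows in $V$ is $1$ if $V\subseteq\operatorname{row}(Z)^\perp$, and $0$ otherwise. Thus $\binom jd_qg_F(d)=\binom{j-\operatorname{rk}Z}d_q$. By (2.2),

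$$q^{\binom j2}\Delta_jg_F=\prod_{i=0}^{j-\operatorname{rk}Z-1}(1-q^i).$$

This is $1$ if $\operatorname{rk}Z=j$ and $0$ otherwise.

(2) The distribution defining $g_F(d)$ is invariant under invertible row and column operations. Conditioned on its rank, $M$ is therefore uniform. Hence $g_F(d)=\mathbf E\,h_F(\operatorname{rk}X)$ for a uniform $X\in\mathbb F^{N\times d}$.

Let $Y\in\mathbb F^{d\times i}$ be uniform and independent of $X$. Computing $\Pr[\operatorname{rk}(XY)=i]$ by conditioning first on $X$, and alternatively first on $Y$, gives

$$\mathbf E\,\phi_i(\operatorname{rk}X)=\phi_i(N)\phi_i(d).$$

So if $h_F=\sum_{i\le j}a_i\phi_i$ on $\{0,\dots,j\}$, then $g_F=\sum_{i\le j}a_i\phi_i(N)\phi_i$ on the same set. Lemma 3.1(2) completes the proof. ∎

**Corollary 3.3.** *For $F\colon\mathbb F^{N\times n}\to\mathbb R$ and $j\le\min\{N,n\}$,*

$$|\Delta_jh_F|\le4q^{-\binom j2}\max_{B\in\mathbb F^{j\times n}}|T(F_B)|.$$

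*Proof.* Let $B$ be uniformly random of rank $j$. It maps each $d$-dimensional subspace of $\mathbb F^j$ to a uniformly random $d$-dimensional subspace of $\mathbb F^n$. Thus $g_F(d)=\mathbf E_B\,g_{F_B}(d)$ for $d\le j$. Lemma 3.2 gives $\phi_j(N)\Delta_jh_F=q^{-\binom j2}\mathbf E_B\,T(F_B)$, and $\phi_j(N)\ge1/4$. ∎

### 3.3. Communication lower bounds

*Proof of Theorem 1.1.* Fix a protocol with bias $\gamma$, and let $P$ and $\Lambda$ be as in Lemma 2.1. It suffices to prove that $\Lambda\ge q^{\kappa(\kappa+1)/2}$.

Define $F(X)=\mathbf E_A\,P(A,X-A)$, where $A\in\mathbb F^{n\times m}$ is uniform, and write $h=h_F$. Then $|h|\le1$ and $h(R)-h(r)\ge2\gamma$. Moreover,

$$\widehat F(Z)=\mathbf E_{A,B}\,P(A,B)\,\overline{\chi_Z(A)\chi_Z(B)}.$$

The numbers $q^{nm}\widehat F(Z)$ are therefore the diagonal entries of $U^{\mathsf T}PU$, where $U$ is the unitary matrix with columns $q^{-nm/2}\overline{\chi_Z}$. It follows that

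$$\sum_Z|\widehat F(Z)|\le q^{-nm}\|P\|_\Sigma\le\Lambda.$$

By (2.4), every restriction $F_B$ satisfies $|T(F_B)|\le\Lambda$. Lemma 3.1(1) and Corollary 3.3 now give

$$|\Delta_jh|\le\min\{6,\ 4\Lambda q^{-\binom j2}\}.$$

Substitute this in Lemma 3.1(3), and set $i=j-1$ and $I=\lfloor\kappa\rfloor+1\ge1$. We obtain

$$
96q^\kappa=\gamma q^r\le24\sum_{0\le i<I}q^i+16\Lambda\sum_{i\ge I}q^{-\binom i2}\le48q^\kappa+32\Lambda q^{-\binom I2}.
$$

Hence $\Lambda\ge q^{\kappa+\binom I2}$. Finally, $\binom I2\ge\kappa(\kappa-1)/2$. This holds by monotonicity for $\kappa\ge1$, and because the right-hand side is nonpositive for $0\le\kappa<1$. ∎

### 3.4. Communication upper bounds

We use the two-sided sketch of [CW09], as [SS24] does, but we allow its order to be smaller than $r$.

*Proof of Theorem 1.2.* For a parameter $J$, the players choose public uniform matrices $X\in\mathbb F^{J\times n}$ and $Y\in\mathbb F^{m\times J}$. Alice sends $XAY$. Bob computes $XMY$, where $M=A+B$, and announces the output. This costs at most $J^2\log q+2$ bits, or $\frac12J^2\log q+2$ qubits using superdense coding. It remains to achieve bias $\gamma$ with $J\le\rho+10$. Put

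$$j=\max\{1,\lceil r+1+\log_q(64\gamma)\rceil\}\le\rho+8.$$

Suppose first that $j\le r+1$, and take $J=j$. The matrix $XMY$ is nonsingular with probability $\phi_j(j)\phi_j(\operatorname{rk}M)$, which is nondecreasing in $\operatorname{rk}M$. Between ranks $r$ and $r+1$, this probability increases by

$$\phi_j(j)\,\phi_{j-1}(r)\,q^{-r-1}(q^j-1)\ge\frac{q^{j-r-1}}{32}\ge2\gamma .$$

Consider the test that returns $1$ if $XMY$ is nonsingular and $-1$ otherwise. Its expectation is at most some $u$ when $\operatorname{rk}M\le r$, and at least some $v\ge u+4\gamma$ when $\operatorname{rk}M>r$, where $u,v\in[-1,1]$. With probability $1/2$, Bob announces the result of this test. Otherwise he announces a random sign with mean $-(u+v)/2$. The resulting bias is at least $(v-u)/4\ge\gamma$.

Now suppose that $j\ge r+2$, and take $J=r+4\le\rho+10$. Bob outputs $-1$ if and only if $\operatorname{rk}(XMY)\le r$. He is always correct when $\operatorname{rk}M\le r$. Otherwise, each of the two multiplications keeps the rank above $r$ with probability at least $\phi_{r+1}(r+4)\ge7/8$. The error is at most $1/4$, so the bias is at least $1/2\ge\gamma$. ∎

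## 4. The rank problem with partitioned rows

By Corollary 3.3 and (2.5), we need to bound $T(F)$ when $F$ is a product of contractions, one for each player.

### 4.1. Products of contractions

**Lemma 4.1.** *For $i=1,\dots,t$, let $F_i$ map $\mathbb F^{b_i\times j}$ to contractions on a common Hilbert space, where $b_i\le b$. For a matrix $X$ with row blocks $X_1,\dots,X_t$, let $F(X)=F_t(X_t)\cdots F_1(X_1)$. If $a=j-b-1\ge0$, then*

$$\|T(F)\|\le6(1+11t)^a\,q^{\binom j2-a^2/4}.$$

*Proof.* Fix $b$. For all $t,j\ge0$, let $\beta(t,j)$ be the supremum of $q^{-\binom j2}\|T(F)\|$ over such products. Lemmas 3.2(1) and 3.1(1) show that

$$\beta(t,j)\le6.\tag{4.1}$$

Also, $\beta(0,j)=0$ for $j\ge1$, because a matrix with no rows has rank $0$. We first derive a recurrence for $\beta$ and then solve it.

Write $F(X)=F'(X')F_1(X_1)$, where $X'$ consists of blocks $2,\dots,t$. Then $\widehat F(Z_1,Z')=\widehat{F'}(Z')\widehat{F_1}(Z_1)$. For each $Z_1$, of rank $w$ say, choose $B(Z_1)\in\mathbb F^{(j-w)\times j}$ whose rows form a basis of $\operatorname{row}(Z_1)^\perp$.

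The map $z\mapsto zB(Z_1)^{\mathsf T}$ is onto $\mathbb F^{j-w}$ and has kernel $\operatorname{row}(Z_1)$. So the stacked matrix $(Z_1,Z')$ has rank $j$ if and only if $Z'B(Z_1)^{\mathsf T}$ has rank $j-w$. By (2.4),

$$T(F)=\sum_{Z_1}T\big(F'_{B(Z_1)}\big)\,\widehat{F_1}(Z_1).\tag{4.2}$$

Each $F'_{B(Z_1)}$ is a product of the same form, with $t-1$ factors and $j-w$ columns.

Let $\psi$ be a unit vector. Parseval's identity gives $\sum_{Z_1}\|\widehat{F_1}(Z_1)\psi\|^2\le1$. At most $\binom jw_qq^{bw}\le4q^{w(j-w+b)}$ matrices $Z_1$ have rank $w$. By Cauchy–Schwarz,

$$\sum_{\operatorname{rk}Z_1=w}\|\widehat{F_1}(Z_1)\psi\|\le2q^{w(j-w+b)/2}.$$

For $w=0$ there is a single term, of norm at most $1$. Apply (4.2) to $\psi$, and use $\binom j2-\binom{j-w}2=w(2j-w-1)/2$. This yields

$$\beta(t,j)\le\beta(t-1,j)+2\sum_{w=1}^jq^{-wa/2}\,\beta(t-1,j-w).\tag{4.3}$$

We now prove $\beta(t,j)\le6(1+11t)^aq^{-a^2/4}$ by induction on $t$. The cases $t=0$ and $a=0$ are covered above. Let $t,a\ge1$, and put $\lambda=1+11(t-1)$. For $1\le w\le a$, the inductive hypothesis gives

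$$q^{-wa/2}\beta(t-1,j-w)\le6\lambda^{a-w}q^{-a^2/4-w^2/4}\le6\lambda^{a-1}q^{-a^2/4-w/4}.$$

For $w>a$, the same final bound follows from (4.1) and $2wa\ge a^2+w$. Since $2\sum_{w\ge1}2^{-w/4}<11$, the recurrence (4.3) gives

$$\beta(t,j)\le6q^{-a^2/4}(\lambda^a+11\lambda^{a-1})\le6q^{-a^2/4}(\lambda+11)^a.\qquad∎$$

### 4.2. Communication lower bounds

Theorem 1.3 is immediate from the following distributional version, which we also need in Section 5.

**Theorem 4.2.** *There is an absolute constant $K_0\ge7$ with the following property. Let $F\colon\mathbb F^{N\times n}\to[-1,1]$ be the expected output of an entanglement-assisted blackboard protocol of cost $C$, in which each player holds at most $b$ rows. Suppose that $|h_F(R)-h_F(r)|\ge2\gamma$ for some $r<R\le\min\{N,n\}$ and $\gamma>0$. If $K=r-b-\log_q(1/\gamma)\ge K_0$, then $C\ge\frac15K^2\log q$.*

*Proof.* Suppose that $1\le C<\frac15K^2\log q$, and write $h=h_F$. Fix $j\le\min\{N,n\}$ with $a=j-b-1\ge0$, and fix $B\in\mathbb F^{j\times n}$.

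For each setting of the public coins, $F_B$ is a signed sum of at most $2^C$ functions of the form (2.5). Each of these depends only on the blocks of the players who speak, of whom there are at most $C$. Deleting the other blocks leaves $T$ unchanged, because a Fourier coefficient vanishes unless the corresponding rows of $Z$ are zero. Lemma 4.1 and Corollary 3.3 therefore give

$$|\Delta_jh|\le24\cdot2^C(12C)^aq^{-a^2/4}.\tag{4.4}$$

Since $\gamma q^r=q^{K+b}$, Lemma 3.1(3) implies that

$$q^K\le4\sum_a|\Delta_{a+b+1}h|\,q^a,\tag{4.5}$$

where $a$ ranges over the integers with $1\le a+b+1\le\min\{N,n\}$. By Lemma 3.1(1), the terms with $a<K-7$ contribute at most $48q^{K-7}\le q^K/2$.

For the other terms, note that $12Cq\le3K^2q^2\le q^{2\log K+4}$. If $K_0$ is large enough, then $2\log K+4\le a/100$ for every $a\ge K-7$. By (4.4), these terms contribute at most

$$96\cdot2^C\sum_{a\ge K-7}q^{-0.24a^2}\le192\,q^{0.2K^2-0.24(K-7)^2}<1,$$

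again for large enough $K_0$. The right-hand side of (4.5) is thus less than $q^K$, a contradiction. ∎

When $R=O(r)$ and $r$ is large, Theorem 1.3 already yields a streaming bound. Fix a constant $\theta<1$, and divide $R$ rows among $O(1)$ players with $b=\lfloor(1-\theta)r/2\rfloor$. The standard simulation gives $sk=\Omega(r^2\log q)$ at bias $q^{-\theta r}$. In general this simulation loses a factor of $R/r$, which the next section reduces to $O(L^2)$.

## 5. Streaming complexity

We prove Theorem 1.4 in a model that includes row-major streaming. The algorithm reads one whole row at a time and carries $s\ge1$ bits or qubits from each row to the next. It may process a row arbitrarily, depending on the pass, the row index, and free public coins. The output is read from the final memory state. The model is closed under fixing some of the rows and under applying a fixed linear map to the remaining ones.

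### 5.1. Samples from a hidden subspace

Fix $s$ and $k$. Define

$$\epsilon(N,d)=\sup|g_F(d_1)-g_F(d_2)|.$$

The supremum is over all $n\ge d$, all $d_1,d_2\in\{d,\dots,n\}$, and all functions $F$ on $\mathbb F^{N\times n}$ that are expected outputs of $k$-pass algorithms with space $s$. Since rows can be ignored, $\epsilon(N,d)$ is nondecreasing in $N$.

**Lemma 5.1.** *Let $\delta\ge K_0$ be an integer with $4sk<\frac15\delta^2\log q$.*

1. *If $N\le d-\delta$, then $\epsilon(N,d)\le4q^{-\delta}$.*
2. *If $d\ge6\delta$, then $\epsilon(2N,d)\le4\epsilon(N,d-3\delta)+8q^{-\delta}$ for all $N\ge1$.*

*Proof.* (1) Let $d'\ge d$. By (2.3), $N$ samples from a $d'$-dimensional subspace are linearly independent except with probability at most $q^{-\delta}$. Hence $g_F(d')$ is within $2q^{-\delta}$ of $h_F(N)$.

(2) Put $b=d-3\delta\ge3\delta$. Let $F$ be the expected output of an algorithm on $2N$ rows of length $n$. Let $d\le d'\le n$, and let $V$ be a uniformly random subspace of dimension $d'$. Given $V$, choose independent uniform $b$-dimensional subspaces $V_1,V_2\subseteq V$.

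Start with all $2N$ rows sampled from $V$, and replace the first $N$ by samples from $V_1$. This changes the expected output by at most $\epsilon(N,b)$. To see this, condition on $V$ and on the last $N$ rows, and identify $V$ with $\mathbb F^{d'}$. What remains is an algorithm on $N$ rows whose input comes either from the whole space or from a random $b$-dimensional subspace.

Likewise, replace the last $N$ rows by samples from $V_2$. If $\mu(d')$ is the expected output after both replacements, then

$$|g_F(d')-\mu(d')|\le2\epsilon(N,b).\tag{5.1}$$

Next consider the following two-player protocol on a $2b\times n$ matrix. Each player holds $b$ rows and draws $N$ uniform samples from their span. The players run the algorithm on the resulting stream, exchanging its memory $2k-1$ times. Using teleportation if the memory is quantum, the cost is at most $4sk$ bits. Let $G$ be the expected output of this protocol.

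Suppose the $2b$ input rows are sampled from $V$. Both blocks have rank $b$ except with probability at most $2q^{-3\delta}$. Conditioned on this event, their row spaces are distributed as $V_1,V_2$. Therefore

$$|\mu(d')-g_G(d')|\le4q^{-3\delta}\le q^{-\delta}.\tag{5.2}$$

Apply Theorem 4.2 with $\gamma=q^{-\delta}$. By the hypothesis on $sk$, the values $h_G(u)$ for $u\ge b+2\delta$ all lie in an interval $\mathcal I$ of length at most $2q^{-\delta}$.

By (2.3), the first $b+2\delta\le2b$ samples from $V$ are linearly independent except with probability at most $q^{-\delta}$. The input is uniform conditioned on its rank, so $g_G(d')$ is within $2q^{-\delta}$ of $\mathcal I$. By (5.1) and (5.2), $g_F(d')$ is within $2\epsilon(N,b)+3q^{-\delta}$ of $\mathcal I$. The interval $\mathcal I$ does not depend on $d'$, and the claim follows. ∎

The lemma uses only the two-player case of Theorem 4.2. That case is closely related to the subspace sum bound in [SS24, Theorem 1.9].

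### 5.2. Space lower bounds

*Proof of Theorem 1.4.* By padding with zeroes, we may assume that $n=R$. Let $F$ be the expected output of the algorithm, let $\gamma\ge q^{-r/(80L)}$ be its bias, and write $g=g_F$ and $h=h_F$. Set

$$\delta=\Big\lfloor\frac r{20L}\Big\rfloor,\qquad d_0=\Big\lceil\frac r2\Big\rceil,\qquad N_0=\Big\lceil\frac r4\Big\rceil .$$

For large enough $c_0$, we have $r\ge20$, $L\le\log(2R)$, and

$$\delta\ge\frac r{40L}\ge\frac{c_0}{40}\log(2R)\ge K_0.\tag{5.3}$$

We will derive a contradiction from $4sk<\frac15\delta^2\log q$. This proves the theorem with $c_1=1/32000$.

Our parameters satisfy

$$d_0-(3L+1)\delta\ge0.3r\ge\max\{N_0,3\delta\},\qquad 2^LN_0\ge R,\qquad 4^L\le R^2.$$

We may therefore apply Lemma 5.1(2) $L$ times and then Lemma 5.1(1), obtaining

$$\epsilon(R,d_0)\le4^L\Big(4+\frac83\Big)q^{-\delta}\le7R^2q^{-\delta}=:\eta .$$

It remains to pass from random samples to matrices of exact rank. Write $g=g(R)+g_1+g_2$, where $g_1$ is supported on $d\ge d_0$ and $g_2$ on $d<d_0$. Then $|g_1|\le\eta$ and $|g_2|\le2$.

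For $j\ge1$, the functional $\Delta_j$ annihilates constants. Lemma 3.1(1) gives $|\Delta_jg_1|\le6\eta$ and $|\Delta_jg_2|\le12$. For $j\ge d_0$, it also gives

$$|\Delta_jg_2|\le8\sum_{d<d_0}q^{-\binom{j-d}2}\le16q^{-\binom{j-d_0+1}2}.$$

Consequently, $\sum_{j\ge1}|\Delta_jg_2|\,q^{j-1}=O(q^{d_0})$. By Lemma 3.2(2), $|\Delta_jh|\le4|\Delta_jg|$. Lemma 3.1(3) now shows that

$$2\gamma\le|h(R)-h(r)|\le96R\eta+O(q^{d_0-r})=O(R^3q^{-\delta}).$$

By (5.3), the right-hand side is less than $2q^{-\delta/2}\le2q^{-r/(80L)}$ once $c_0$ is large enough. This contradicts the assumption on $\gamma$. ∎

## References

[CKP+21] L. Chen, G. Kol, D. Paramonov, R. R. Saxena, Z. Song, and H. Yu. Almost optimal super-constant-pass streaming lower bounds for reachability. *STOC*, 2021.

[CS95] J. I. Chu and G. Schnitger. Communication complexity of matrix computation over finite fields. *Mathematical Systems Theory* 28, 1995.

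[CW09] K. L. Clarkson and D. P. Woodruff. Numerical linear algebra in the streaming model. *STOC*, 2009.

[FK18] M. A. Forbes and Z. Kelley. Pseudorandom generators for read-once branching programs, in any order. *FOCS*, 2018.

[GGM86] O. Goldreich, S. Goldwasser, and S. Micali. How to construct random functions. *Journal of the ACM* 33, 1986.

[GKR20] S. Garg, P. K. Kothari, and R. Raz. Time-space tradeoffs for distinguishing distributions and applications to security of Goldreich's PRG. arXiv:2002.07235, 2020.

[INW94] R. Impagliazzo, N. Nisan, and A. Wigderson. Pseudorandomness for network algorithms. *STOC*, 1994.

[LS09] N. Linial and A. Shraibman. Lower bounds in communication complexity based on factorization norms. *Random Structures & Algorithms* 34, 2009.

[LSWW14] Y. Li, X. Sun, C. Wang, and D. P. Woodruff. On the communication complexity of linear algebraic problems in the message passing model. *DISC*, 2014. arXiv:1407.4755.

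[LTWY23] X. Lyu, A. Tal, H. Wu, and J. Yang. Tight time-space lower bounds for constant-pass learning. *FOCS*, 2023. arXiv:2310.08070.

[SS24] A. A. Sherstov and A. A. Storozhenko. The communication complexity of approximating matrix rank. arXiv:2410.20094, 2024.

[SW12] X. Sun and C. Wang. Randomized communication complexity for linear algebra problems over finite fields. *STACS*, 2012.

[Wan26] C. Wang. Communication complexity of integer matrix singularity. arXiv:2610.33521, 2026.
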